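# Ackermannian Downward Closures and Multi Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the complexity of the downward closures of the word languages of higher-order recursion schemes. These closures have been known to be computable since 2016, but complexity bounds were available only up to order 2. We show that no primitive recursive construction exists, already at order 6, and that inclusion and equality of downward closures are ACKERMANN-complete. Over a fixed alphabet, instead, there is a primitive recursive construction that works at all orders. The upper bound is extracted from *multi type* derivations, in which a predicate on types singles out the arguments that are used exactly once. The lower bound nests *Uezato's audited counters*.

## I. Introduction

The *downward closure* ${\downarrow}L$ of a language $L$ is the set of scattered subwords of its members. By Higman's lemma [7] it is regular, whatever $L$ is. This makes it a standard abstraction in verification: a recursive program is replaced by a finite automaton, on which inclusion and equality can be decided.

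Higman's lemma gives no way to find the automaton and no bound on its size. We study both questions for *higher-order recursion schemes*, that is, nondeterministic simply typed programs with recursion. Orders 1 and 2 give the context-free and the indexed languages.

*Computing Downward Closures.* Zetzsche [15] reduced the computation of downward closures to the *simultaneous unboundedness problem*, and solved order 2. Hague, Kochems, and Ong [6] solved the case of *safe* schemes, and Clemente, Parys, Salvati, and Walukiewicz [4] that of all schemes. Parys [11] then showed that simultaneous unboundedness is elementary at every fixed order.

*The Missing Bound.* None of this bounds the closure, because Zetzsche's reduction enumerates candidate automata until it meets the right one. Even at order 2, the existence of a primitive recursive construction stayed open until 2026, when Mandel, Mascle, and Zetzsche [9] proved a tight triply exponential bound. To our knowledge, no upper bound was known from order 3 on. The known lower bounds are towers whose height depends on the order: comparing closures at order $r$ is hard for co-$r$-NEXPTIME [16].

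One might then expect an elementary bound at each order. We prove that there is not even a primitive recursive one.

*Multi Types.* Multi types, or non-idempotent intersection types, record each use of a sub-term separately. De Carvalho [3] used them to measure evaluations and normal forms. In their study of call-by-value solvability, Accattoli and Guerrieri [1] control these measures through predicates on types. Their *unitary* types force the sub-terms visited by the strategy to be typed exactly once, and their *inert* types spread from the context of a judgment to its conclusion.

We too use multi types, here for the output of a scheme, and we borrow the term *unitary*. A predicate on types, which also spreads along judgments, identifies the arguments that carry one of a few chosen branches of the output. Those arguments are typed exactly once. For all the others, multiplicities can be forgotten.

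*Contribution 1: An Ackermannian Upper Bound.* For a scheme of size $g$ over $s$ letters, of any order, we compute an automaton for the closure in time $F_{c+2s}(g)$. Here $F_j$ is the $j$-th fast-growing function and $c$ is a constant. The main step is an explicit *threshold* beyond which large outputs imply unbounded outputs.

The plan of following a few branches and then lowering the order comes from [6], [4]. The separation between balanced and linear intersection types comes from Asada and Kobayashi [2], and a similar device is in [4]. We give a self-contained quantitative proof through multi types, and derive the bound on closures from it.

*Contribution 2: A Matching Lower Bound.* We give schemes of order 6 over $2d+2$ letters, of size $O(d^2+n)$, whose closures need more than $F_d(n)-n$ states. Eight letters thus suffice for a non-elementary bound. We also prove that comparing closures is ACKERMANN-hard at order 6, hence ACKERMANN-complete.

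The basic gadget is due to Uezato [14], who used it to show that schemes generate languages that are not context-sensitive. He represents counters by pools of names. An incorrect operation loses a name, and a final *audit* in the output reveals the loss. We add two ingredients. Our audits have a prescribed length, which makes them robust under the subword order. Moreover, the number of names is itself computed by earlier audited loops, so that audits can be nested. The nesting is reminiscent of Ackermann-hardness proofs for lossy counter machines [13].

*Limits.* Our lower bound uses unsafe schemes. For safe schemes, and for orders 3 to 5, we prove only the upper bound, and we do not claim that it is tight there.

*Proofs.* All proofs are given in Appendices A–D.

## II. Recursion Schemes

*Terms and Rules.* Simple types are $\sigma ::= o \mid \sigma\to\sigma$. The order of $o$ is $0$, and that of $\sigma\to\sigma'$ is $\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\sigma'))$. Terms of type $o$ are *ground*.

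A *scheme* $G$ has finitely many ranked terminals, typed nonterminals, and rules $H\,x_1\dots x_m\to t$, together with a ground start nonterminal $S$. The body $t$ is a ground applicative term over terminals, nonterminals, and the $x_j$. A nonterminal may have any number of rules.

A step replaces a ground sub-term $H\,\vec u$ by $t\{\vec x\leftarrow\vec u\}$. The language $L(G)$ is the set of finite trees of terminals reachable from $S$. The *order* of $G$ is the largest order of a nonterminal. Its *size* counts all symbols, including those of the types and the alphabet.

*Semantics.* Interpret $o$ as the powerset of the set of finite trees, and arrows as spaces of continuous functions. Terminals act elementwise, and nonterminals denote the least solution of the rules, with several rules read as a union. We use the classical adequacy theorem $[\![S]\!]=L(G)$, see [5], [8].

We allow $\lambda$-abstractions and finite sums in rules. Sums denote pointwise unions, and the empty sum is $\emptyset$. Each such sub-term abbreviates a fresh nonterminal applied to its free variables. That nonterminal has order at most $r$ if the sub-term has order at most $r$ and its free variables have order below $r$.

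*Words and Counters.* A *word scheme* has unary terminals, forming an alphabet $\Sigma$, and one nullary terminal $\mathsf e$. Its trees are read as words. We write $u\sqsubseteq v$ when $u$ is a scattered subword of $v$.

A *counting scheme* has a binary terminal $\otimes$, a nullary terminal $\mathbf 1$, and nullary *tokens* $\mathsf t_1,\dots,\mathsf t_k$, with $k\ge0$. The vector $\Psi(T)\in\mathbb N^k$ counts the tokens of a tree $T$. The scheme *reaches* $m$ if it generates a tree with at least $m$ copies of every token. It is *unbounded* if it reaches every $m$.

*Fast-Growing Functions.* Let $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$, and $F_\omega(x)=F_x(x)$. The value $F_j(x)$ is monotone in $j$ and $x$. Each $F_j$ is primitive recursive, and every primitive recursive function is bounded by some $F_j$ on positive arguments. The function $F_3$ is not elementary.

The class ACKERMANN consists of the problems decidable in time $F_\omega(p(|x|))$ for some primitive recursive $p$. Hardness refers to primitive recursive many-one reductions [12].

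## III. Multi Types for Counting

Fix a counting scheme $G$ with $k$ tokens.

*Modes and Types.* Think of an output tree with $k$ chosen branches, the $i$-th ending in a token $\mathsf t_i$. A *mode* $q\in\{0,1,2\}^k$ describes a subtree. The value $q(i)=2$ says that the $i$-th branch passes through it, $q(i)=1$ says only that it contains $\mathsf t_i$, and $q(i)=0$ says nothing. Types are given by

$$\text{Linear types}\quad A,B ::= q\mid M\multimap A\qquad\qquad\text{Multi types}\quad M::=[B_1,\dots,B_n]\quad(n\ge0).$$

Every type refines a simple type, with modes refining $o$.

*Rules.* A judgment $\Gamma\vdash^w t:A$ has a context $\Gamma$ assigning multi types to variables, and a *weight* $w\in\mathbb N^k$. The axioms are:

- $x:[A]\vdash^0x:A$;
- $\vdash^0\mathbf 1:(0,\dots,0)$;
- $\vdash^0\mathsf t_i:q$, if $q(j)=0$ for all $j\ne i$;
- $\vdash^w\otimes:[q_1]\multimap[q_2]\multimap\max(q_1,q_2)$, if no $i$ has $q_1(i)=q_2(i)=2$. Here $w(i)=1$ if $\{q_1(i),q_2(i)\}=\{1,2\}$, and $w(i)=0$ otherwise.

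There are two inference rules, the second for each rule $H\,\vec x\to t$ of $G$:

$$\frac{\Gamma\vdash^{w}t:[B_1,\dots,B_n]\multimap A\qquad(\Delta_j\vdash^{w_j}u:B_j)_{j\le n}}{\Gamma\uplus\biguplus_j\Delta_j\vdash^{w+\sum_jw_j}t\,u:A}\qquad\quad\frac{x_1:M_1,\dots,x_m:M_m\vdash^wt:q}{\vdash^wH:M_1\multimap\dots\multimap M_m\multimap q}$$

The weight $w(i)$ thus counts the places where the $i$-th branch passes by a subtree containing $\mathsf t_i$.

*Unitary and Balanced Types.* The *balance* $\beta(A)\in\mathbb Z^k$ records the branches that end inside a term, rather than in its arguments. For a mode, $\beta(q)(i)$ is $1$ if $q(i)=2$, and $0$ otherwise. Then $\beta(M\multimap A)=\beta(A)-\beta(M)$, where $\beta$ is additive on multi types and contexts.

A type is *admissible* if every linear type occurring in it, itself included, has non-negative balance. A derivation is admissible if all its types are. An admissible linear type is *balanced* if its balance is zero, and *unitary* otherwise.

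For an admissible $A=M_1\multimap\dots\multimap M_m\multimap q$ we have

$$\beta(A)+\textstyle\sum_j\beta(M_j)=\beta(q)\le(1,\dots,1).\tag{1}$$

So the balances of the unitary elements of the $M_j$ have pairwise disjoint supports. In particular, no unitary element is repeated. The same constraint spreads to contexts.

**Lemma III.1** (Spreading of balance). *If $\Gamma\vdash^wt:A$ is derivable, then $\beta(\Gamma)\le\beta(A)$. If the derivation is admissible, then the balances of the unitary entries of $\Gamma$ have pairwise disjoint supports, and there are no such entries when $A$ is balanced.*

Following only $k$ branches loses at most a logarithm.

**Proposition III.2** (Admissible typability). *If $G$ reaches $2^m$, then there is an admissible derivation of $\vdash^wS:(2,\dots,2)$ with $w(i)\ge m$ for all $i$.*

## IV. Lowering the Order

Let $G$ have order $r\ge1$. We build a counting scheme $G'$ of smaller order whose tokens count the weights of derivations. Ground arguments are no longer passed to functions, and are placed next to them instead. This is sound for a unitary argument, which is used exactly once. It is also sound for a balanced ground argument, which has no weight.

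*Reduced Types.* An admissible type is *reduced* if none of its multisets has repetitions. Each simple type has finitely many reduced refinements.

The *collapse* $|A|$ of an admissible type removes repetitions hereditarily. By (1) and induction, collapsing merges only balanced elements. Hence $|A|$ is reduced and $\beta(|A|)=\beta(A)$.

A reduced type $A$ determines a simple type $A^\dagger$. We set $q^\dagger=o$, and

$$(M\multimap A)^\dagger=\begin{cases}A^\dagger&\text{if the argument is ground,}\\ B_1^\dagger\to\dots\to B_n^\dagger\to A^\dagger&\text{otherwise, where }M=[B_1,\dots,B_n]\text{ in a fixed order.}\end{cases}$$

If $A$ refines a type of order $p\ge1$, then $A^\dagger$ has order at most $p-1$.

*The Translation.* The scheme $G'$ has a nonterminal $H_C$ of type $C^\dagger$ for each nonterminal $H$ and each reduced refinement $C$ of its type. The start symbol is $S_{(2,\dots,2)}$.

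Fix a rule $H\,\vec x\to t$ and $C=M_1\multimap\dots\multimap M_m\multimap q$. A *binding* is a pair $x_j:B$ with $B\in M_j$. For a binding $x:B$, let $x_B$ be a fresh variable of type $B^\dagger$ if $x$ is not ground, and the terminal $\mathbf 1$ if $x$ is ground.

Given a sub-term $s$ of $t$, a set $U$ of unitary bindings, and a reduced $A$, we define a term $s^{U,A}$ of type $A^\dagger$.

1. *Variable.* If $x:A$ is a binding, then $x^{U,A}=x_A$, provided that $U=\{x:A\}$ when $A$ is unitary and $U=\emptyset$ when $A$ is balanced.
2. *Nonterminal.* $K^{\emptyset,A}=K_A$.
3. *Terminal.* If $\vdash^ws:A$ is an axiom for the terminal $s$, then $s^{\emptyset,A}$ is a fixed tree $T$ with $\Psi(T)=w$.
4. *Application.* The term $(s_1s_2)^{U,A}$ is a sum. It ranges over all $M$ such that $M\multimap A$ is reduced, and over all partitions $U=U_0\uplus\biguplus_{B\in M}U_B$ with $U_B=\emptyset$ for balanced $B$. The summand is
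$$s_1^{U_0,\,M\multimap A}\,\big(s_2^{U_B,B}\big)_{B\in M}\quad\text{if $s_2$ is not ground,}\qquad\lambda\vec y.\ \big(s_1^{U_0,\,M\multimap A}\,\vec y\big)\otimes\bigotimes_{B\in M}s_2^{U_B,B}\quad\text{otherwise.}$$
Here $\vec y$ lists all arguments of $A^\dagger$, and an empty product is $\mathbf 1$.

In all remaining cases $s^{U,A}=\emptyset$.

The rule of $G'$ is $H_C\,(x_B)\to t^{U,q}$. Its parameters come from the non-ground bindings, and $U$ is the set of all unitary bindings. Translated sub-terms have order at most $r-1$, and variables have order at most $r-2$. So $G'$ has order at most $r-1$.

*Correctness.* Every token generated by $G'$ is accounted for in $G$.

**Theorem IV.1** (Lowering correctness). *If $G'$ reaches $m$, then so does $G$.*

*Completeness.* Every admissible derivation can be replayed in $G'$.

**Theorem IV.2** (Lowering completeness). *If $G$ reaches $2^m$, then $G'$ reaches $m$.*

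Iterating the translation leads to order 0, where ordinary pumping applies.

**Theorem IV.3** (Threshold). *There is a monotone primitive recursive function $\tau$ such that every counting scheme of size at most $g$ that reaches $\tau(g)$ is unbounded. Moreover, unboundedness is decidable in primitive recursive time.*

## V. The Upper Bound

Let $G$ be a word scheme of size $g$ over an alphabet $\Sigma$ with $s$ letters.

*Patterns.* A *pattern* $E$ is a sequence of *atoms*, each a letter or a *star* $\Theta^*$ with $\emptyset\ne\Theta\subseteq\Sigma$. Its length $|E|$ is its number of atoms. Let $z_\Theta$ be the word listing $\Theta$ in a fixed order, and let $E[m]$ be the word obtained by replacing each $\Theta^*$ with $z_\Theta^m$.

The language of $E$ is $L(E)=\bigcup_m{\downarrow}\{E[m]\}$. It is the product of the sets $\{a,\varepsilon\}$ and $\Theta^*$ corresponding to the atoms.

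**Lemma V.1** (Threshold for patterns). *The inclusion $L(E)\subseteq{\downarrow}L(G)$ is decidable in primitive recursive time. There is a monotone primitive recursive $\tau'$, independent of $G$ and $E$, such that the inclusion holds whenever $E[\tau'(g+|E|)]\in{\downarrow}L(G)$.*

*Refining Patterns.* To cover a word, we start from the pattern $\Sigma^*$ and split every star whose factor is below the threshold. Splitting lengthens the pattern and so raises the threshold, which may force further splits. This feedback is the source of the Ackermannian growth.

**Proposition V.2** (Short patterns). *There is a constant $c$ such that ${\downarrow}L(G)$ is a union of languages of patterns of length at most $F_{c+2s}(g)$.*

**Theorem V.3** (Upper bound). *There is a constant $c$ such that a nondeterministic automaton for ${\downarrow}L(G)$ can be computed in time $F_{c+2s}(g)$. Inclusion and equality of downward closures of word schemes are in ACKERMANN.*

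## VI. The Lower Bound

*Audited Counters.* We start with a version of Uezato's mechanism [14]. An *$n$-state* is a triple $\vec X=(X_0,X_1,X_2)$ of subsets of $\{a,b\}^n$, whose elements are called *names*. The initial state is $(\{a,b\}^n,\emptyset,\emptyset)$. A *pick* from $\vec X$ chooses an index $\ell$ and a name in $X_\ell$, without removing it. There are two kinds of instruction.

- $\mathsf{move}(i,j)$ builds a new state from three empty sets. It makes $n$ picks and puts each name in the new set of the same index. It then picks one more name from $X_i$ and puts it in the new set of index $j$.
- $\mathsf{clear}(i)$ replaces $X_i$ with $\emptyset$.

The same instructions have an *exact* reading on three counters, initially $(n+1,0,0)$. There, $\mathsf{move}(i,j)$ requires counter $i$ to be positive and transfers one unit to counter $j$. The instruction $\mathsf{clear}(i)$ requires counter $i$ to be zero. A sequence of instructions is *$n$-exact* if all these requirements are met.

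Let $V_n$ be the concatenation of the $n+1$ names $a^ib^{n-i}$, for $i=0,\dots,n$.

**Lemma VI.1** (Audit). *If an execution of a sequence of instructions from the initial $n$-state ends with at least $n+1$ distinct names, then the sequence is $n$-exact. Conversely, an $n$-exact sequence has an execution whose last state contains all the names $a^ib^{n-i}$.*

*Counters as Terms.* We use the types

$$\mathsf{Name}=o\to o,\qquad\mathsf{Pool}=(\mathsf{Name}\to o)\to o,\qquad\mathsf{Reg}=\mathsf{Pool}^3\to(\mathsf{Pool}^3\to o)\to o,$$

of orders 1, 3, and 5, where $\mathsf{Pool}^3$ stands for three curried arguments. We identify a word $u$ with the function $Z\mapsto uZ$, and a finite set $X$ of words with the pool $c\mapsto\bigcup_{u\in X}c\,u$.

Write $\vec Q[j{:}x]$ for $\vec Q$ with $Q_j$ replaced by $Q_j+\lambda c.\,c\,x$. Write $P^\circ$ for $\lambda c.\,P(\lambda x.\,x\,(c\,x))$, a pool that prints each name picked from it. Consider the rules

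$$\begin{aligned}\mathsf{Move}_{ij}\,R\,\vec P\,\kappa&\to R\,\vec P\,\big(\lambda\vec Q.\ P_i\,(\lambda x.\ \kappa\,\vec Q[j{:}x])\big)\\ \mathsf{Succ}\,R\,\vec P\,\kappa&\to\textstyle\sum_{\ell=0}^{2}\mathsf{Move}_{\ell\ell}\,R\,\vec P\,\kappa\\ \mathsf{Ext}\,I\,c&\to I\,\big(\lambda x.\ c\,(\lambda z.\,a\,(x\,z))+c\,(\lambda z.\,b\,(x\,z))\big)\\ \mathsf{Audit}\,R\,P\,z&\to R\,P^\circ P^\circ P^\circ\,\big(\lambda\vec Q.\ P^\circ(\lambda x.\,z)\big).\end{aligned}$$

The number $n$ is represented by a pair $I_n:\mathsf{Pool}$ and $R_n:\mathsf{Reg}$, defined by

$$I_0=\lambda c.\,c\,(\lambda z.z),\qquad R_0=\lambda\vec P\kappa.\ \kappa\,\emptyset\,\emptyset\,\emptyset,\qquad I_{n+1}=\mathsf{Ext}\,I_n,\qquad R_{n+1}=\mathsf{Succ}\,R_n.$$

**Lemma VI.2** (Denotations). *Let $\vec X$ be an $n$-state and $X\subseteq\{a,b\}^n$. In the semantics:*

1. *$I_n=\{a,b\}^n$.*
2. *$R_n\,\vec X\,\kappa=\bigcup\kappa\,\vec Y$, where $\vec Y$ ranges over the states built by $n$ index-preserving picks from $\vec X$.*
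3. *$\mathsf{Move}_{ij}\,R_n\,\vec X\,\kappa=\bigcup\kappa\,\vec Y$, where $\vec Y$ ranges over the results of $\mathsf{move}(i,j)$ on $\vec X$.*
4. *$\mathsf{Audit}\,R_n\,X\,Z=X^{n+1}Z$.*

*Nested Loops.* Fix $d\ge1$ and $n\ge0$, and add letters $\sharp_j,\flat_j$ for $1\le j\le d$. Level 0 computes the successor. Level $j$ calls level $j-1$ any positive number of times, performs one $\mathsf{move}(0,1)$ per call, and then prints an audit.

A *frame* is a list of parameters $R',P_0,P_1,P_2$. Below, $\vec f_j$ is a list of $d-j$ frames, so that $\vec f_j,R',\vec P$ has the shape of $\vec f_{j-1}$. For $1\le j\le d$ we take the rules

$$\begin{aligned}S&\to\mathsf{Call}_d\,I_n\,R_n\\ \mathsf{Call}_0\,\vec f_0\,I\,R&\to\mathsf{Ret}_0\,\vec f_0\,(\mathsf{Ext}\,I)\,(\mathsf{Succ}\,R)\\ \mathsf{Call}_j\,\vec f_j\,I\,R&\to\mathsf{Loop}_j\,\vec f_j\,R\,I\,\emptyset\,\emptyset\,I\,R\\ \mathsf{Loop}_j\,\vec f_j\,R'\,\vec P\,I\,R&\to\mathsf{Move}_{01}\,R'\,\vec P\,\big(\lambda\vec Q.\ \sharp_j\,(\mathsf{Call}_{j-1}\,\vec f_j\,R'\,\vec Q\,I\,R)\big)\\ \mathsf{Ret}_{j-1}\,\vec f_j\,R'\,\vec P\,I\,R&\to\mathsf{Loop}_j\,\vec f_j\,R'\,\vec P\,I\,R\ +\ \flat_j\big(\mathsf{Audit}\,R'\,(P_0+P_1+P_2)\,(\mathsf{Ret}_j\,\vec f_j\,I\,R)\big).\end{aligned}$$

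All parameters and abbreviated sub-terms have order at most 5, so the scheme has order 6. The rule for $\mathsf{Ret}_d$ is chosen later, and will not mention $S$, $\mathsf{Call}$, $\mathsf{Loop}$, or $\mathsf{Ret}$ in its body.

We write $n\xrightarrow{u}_jn'$ when level $j$, on input $n$, can print $u$ and return $n'$. Formally, $n\xrightarrow{\varepsilon}_0n+1$. For $j\ge1$, we have $n\xrightarrow{u}_jn_m$ when

$$u=\sharp_ju_1\cdots\sharp_ju_m\,\flat_j\,v,\qquad m\ge1,\qquad n=n_0\xrightarrow{u_1}_{j-1}n_1\cdots\xrightarrow{u_m}_{j-1}n_m,$$

and $v$ is a concatenation of $n+1$ names of a state reached from the initial $n$-state by $m$ instructions $\mathsf{move}(0,1)$.

**Lemma VI.3** (Outputs). *$[\![S]\!]$ is the union of the sets $u\cdot[\![\mathsf{Ret}_d\,I_N\,R_N]\!]$ over all $n\xrightarrow{u}_dN$.*

*The Intended Word.* Let $W_0(n)=\varepsilon$. For $j\ge1$, putting $n_i=F_{j-1}^i(n)$, let

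$$W_j(n)=\sharp_jW_{j-1}(n_0)\cdots\sharp_jW_{j-1}(n_n)\,\flat_j\,V_n.$$

For instance, $W_1(1)=\sharp_1\sharp_1\flat_1ba$. On input 1, level 1 can also print $\sharp_1^m\flat_1aa$ for every $m\ge1$. A third iteration, however, makes it impossible to print both names. In general, a run may loop too often, but its output then fails to contain the intended word.

**Proposition VI.4** (Rigidity). *We have $n\xrightarrow{W_j(n)}_jF_j(n)$. If $n\xrightarrow{u}_jn'$ and $W_j(n)\sqsubseteq u$, then $u=W_j(n)$ and $n'=F_j(n)$.*

**Theorem VI.5** (Size lower bound). *For all $d\ge1$ and $n\ge0$ there is a word scheme of order 6 over $2d+2$ letters, of size $O(d^2+n)$, such that every nondeterministic automaton for its downward closure has more than $F_d(n)-n$ states.*

Taking $n=d$ rules out every primitive recursive construction. The returned number can also serve as the memory of a counter machine, which gives our last result.

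**Theorem VI.6** (ACKERMANN-completeness). *Inclusion and equality of downward closures are ACKERMANN-complete, for word schemes of every fixed order at least 6 and for word schemes of arbitrary order.*

## Appendix A. Proofs of Section III (Multi Types for Counting)

**Proof of Lemma III.1.** The inequality is proved by induction on the derivation. Cases:

- *Axioms.* For a variable it is an equality. The types of $\mathbf 1$ and $\otimes$ have balance zero, and a mode has non-negative balance.
- *Nonterminal.* The induction hypothesis gives $\sum_j\beta(M_j)\le\beta(q)$. So the type of $H$ has non-negative balance.
- *Application.* We have $\beta(A)=\beta(M\multimap A)+\beta(M)\ge\beta(\Gamma)+\sum_j\beta(\Delta_j)$.

In an admissible derivation, the entries of $\Gamma$ have non-negative balance, and $\beta(A)\le(1,\dots,1)$ by (1). The remaining claims follow. ∎

**Proof of Proposition III.2.** Let $S$ rewrite to a tree $T$ with at least $2^m$ copies of each token. We type $T$, and then pull the derivation back to $S$.

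*Typing the tree.* The $i$-th branch starts at the root and always moves to a child with the most tokens $\mathsf t_i$. It ends at such a token. Give a node the mode $q$ with $q(i)=2$ if the node is on this branch, $q(i)=1$ if it is off the branch and its subtree contains $\mathsf t_i$, and $q(i)=0$ otherwise.

These modes form an admissible derivation of $\vdash^wT:(2,\dots,2)$. Going up the $i$-th branch, the number of tokens $\mathsf t_i$ at most doubles at the $w(i)$ nodes that contribute to the weight. It is unchanged at the other nodes. Hence $w(i)\ge m$.

*Subject expansion.* Consider a step from $H\,\vec u$ to $t\{\vec x\leftarrow\vec u\}$, with $\vec u$ closed, and an admissible derivation of $\vdash^wt\{\vec x\leftarrow\vec u\}:q$. Replace each sub-derivation for a substituted copy of $u_j$ by an axiom for $x_j$, and collect its type in $M_j$. This gives a derivation of $\vec x:\vec M\vdash t:q$. The nonterminal and application rules recombine it with the removed sub-derivations into a derivation of $\vdash^wH\,\vec u:q$.

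The only new types are $M_j\multimap\dots\multimap M_m\multimap q$. They are types of the closed terms $H\,u_1\dots u_{j-1}$, so their balances are non-negative by Lemma III.1. The new derivation is thus admissible.

For a step inside a larger term, apply this to every sub-derivation for the rewritten occurrence. The result follows by induction on the number of steps. ∎

## Appendix B. Proofs of Section IV (Lowering the Order)

**Proof of Theorem IV.1.** Say that a set $X$ of trees *realizes* $(q,v)$ if $v(i)=0$ whenever $q(i)<2$, and some $T\in X$ has $\Psi(T)\ge v+\min(q,1)$, coordinatewise.

We define a relation $f\Vdash^v_Af'$ between a semantic value $f$ of $G$ and a value $f'$ of type $A^\dagger$. The *offset* $v\in\mathbb N^k$ stands for tokens that $f$ will produce but that $G'$ has counted elsewhere.

Let $A=M_1\multimap\dots\multimap M_m\multimap q$ be reduced. Consider any arguments $f_1,\dots,f_m$ and, for each $B\in M_j$, any $f'_{j,B}$ and $v_{j,B}$ such that:

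- $f_j\Vdash_B^{v_{j,B}}f'_{j,B}$;
- $v_{j,B}=0$ if $B$ is balanced;
- $f'_{j,B}=\{\mathbf 1\}$ if $f_j$ is ground.

Then $f\Vdash^v_Af'$ requires the following. For every tree $T'$ in the application of $f'$ to the $f'_{j,B}$ with $f_j$ not ground,

$$f\,f_1\dots f_m\quad\text{realizes}\quad\Big(q,\ v+\sum_{j,B}v_{j,B}+\Psi(T')\Big).$$

The relation is closed under arbitrary unions in $f'$, including the empty one. For a mode $B$, note that $X\Vdash^v_B\{\mathbf 1\}$ holds exactly when $X$ realizes $(B,v)$.

*Claim.* Interpret each $K_C$ by a value related to $[\![K]\!]$ with offset $0$. Let $\rho,\rho'$ be valuations such that $\rho(x)\Vdash_B^{v_{x,B}}\rho'(x_B)$ for every binding $x:B$. Here $v_{x,B}=0$ for balanced $B$, and $\rho'(x_B)=\{\mathbf 1\}$ for ground $x$. Writing $v(U)$ for the sum of the offsets over $U$, we have

$$[\![s]\!]\rho\ \Vdash_A^{v(U)}\ [\![s^{U,A}]\!]\rho'.$$

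The proof is by induction on $s$, one summand at a time. Cases:

- *Variables and nonterminals.* By hypothesis.
- *Terminals.* The cases of $\mathbf 1$ and $\mathsf t_i$ are immediate. For $\otimes$, let $X_1,X_2$ realize $(q_1,v_1)$ and $(q_2,v_2)$. Let $q=\max(q_1,q_2)$, and let $w$ be the weight of the axiom. Then $\min(q_1,1)+\min(q_2,1)\ge w+\min(q,1)$, and $v_1,v_2,w$ vanish wherever $q<2$. So $X_1\otimes X_2$ realizes $(q,v_1+v_2+w)$.
- *Application to a non-ground term.* The induction hypothesis relates $s_2$ to $s_2^{U_B,B}$ with offset $v(U_B)$. This offset is zero for balanced $B$, since then $U_B=\emptyset$. So these are legitimate arguments in the induction hypothesis for $s_1$, which gives the claim.
- *Application to a ground term.* Supply related values for the remaining arguments. A tree of the summand is a product of a tree $T'$ of $s_1^{U_0,M\multimap A}\,\vec y$ and of trees $T'_B$ of $s_2^{U_B,B}$. By the induction hypothesis, $[\![s_2]\!]\rho$ realizes $(B,\,v(U_B)+\Psi(T'_B))$. It is therefore related to $\{\mathbf 1\}$ with this offset, which is zero if $B$ is balanced. Apply the induction hypothesis for $s_1$ with these offsets and the tree $T'$. The total is $v(U)+\sum_B\Psi(T'_B)+\Psi(T')$ plus the offsets of the remaining arguments, as required.

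We now show that $[\![H]\!]$ is related, with offset $0$, to every Kleene approximant of $H_C$. The first approximant is empty. For the next ones, apply the claim to each rule body $t$, with $U$ the set of all unitary bindings. Then $v(U)$ is the sum of all the offsets, and $[\![t]\!]\rho$ is contained in $[\![H]\!]$ applied to the arguments.

By closure under unions, $[\![S]\!]\Vdash^0_{(2,\dots,2)}[\![S_{(2,\dots,2)}]\!]$. So for every $T'\in L(G')$ there is $T\in L(G)$ with $\Psi(T)\ge\Psi(T')$. ∎

**Proof of Theorem IV.2.** We define a predicate $f'\models^w_A$, for an admissible type $A$, not necessarily reduced, and a value $f'$ of type $|A|^\dagger$.

Let $A=M_1\multimap\dots\multimap M_m\multimap q$. For each non-ground argument position $j$, consider any values $f'_{j,C}$ for $C\in|M_j|$. Consider also, for each occurrence of an element $B$ in $M_j$, any vector $w_{j,B}$ with $f'_{j,|B|}\models_B^{w_{j,B}}$. Put $\bar w=w+\sum w_{j,B}$. Then $f'\models_A^w$ requires that:

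- $\bar w(i)=0$ whenever $q(i)<2$;
- the application of $f'$ to the $f'_{j,C}$ contains a tree $T'$ with $\Psi(T')=\bar w$.

The predicate is upward closed in $f'$.

*Claim.* Take an admissible derivation of $\Gamma\vdash^ws:A$, where $s$ is a sub-term of a rule body, and the collapses of the entries of $\Gamma$ are among the bindings of the translation. Let $U$ consist of the collapses of the unitary entries. Suppose that each occurrence of a non-ground entry $x:B$ comes with a vector $w_{x,B}$ such that $\rho'(x_{|B|})\models_B^{w_{x,B}}$. Call $w+\sum w_{x,B}$ the *total* of the derivation. Then

$$[\![s^{U,|A|}]\!]\rho'\ \models_A^{\,w+\sum w_{x,B}}.$$

The proof is by induction on the derivation. Cases:

- *Variable.* A ground variable is translated to $\mathbf 1$, and its total is $0$. For a non-ground variable, use the hypothesis.
- *Terminal.* Its translation has exactly the tokens $w$. Moreover, $w(i)\neq0$ only if the result mode has value $2$ at $i$.
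- *Nonterminal.* The premise is $\vec x:\vec M\vdash^wt:q$. Given arguments as in the definition of $\models$, apply the induction hypothesis to this premise, with the bindings of $|A|$. Its set $U$ consists of all the unitary bindings. So the resulting term is the body of a rule for $H_{|A|}$.
- *Application.* Let the premises be $\Gamma_0\vdash s_1:M\multimap A$ and $\Delta_B\vdash s_2:B$, one for each occurrence of $B$ in $M$. By Lemma III.1, the unitary entries of $\Gamma$ have distinct collapses, and none lies in a $\Delta_B$ with $B$ balanced. By (1), the unitary elements of $M$ occur once and have distinct collapses. The premises thus determine a partition of $U$, and hence a summand of $(s_1s_2)^{U,|A|}$ for the multi type $|M|$.

  By the induction hypothesis, $s_2^{U_{|B|},|B|}$ satisfies $\models_B^{\bar w_B}$, where $\bar w_B$ is the total of that premise. If $s_2$ is not ground, conclude by the induction hypothesis for $s_1$.

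  If $s_2$ is ground, then $\bar w_B=0$ for balanced $B$, by the first clause of $\models$. Taking one tree for each element of $|M|$ therefore yields exactly the tokens $\sum_{B\in M}\bar w_B$. By (1), this vector vanishes wherever the result mode of $A$ is below $2$. The product of these trees with the tree given by the induction hypothesis for $s_1$ has the required tokens.

Finally, take the derivation of $\vdash^wS:(2,\dots,2)$ given by Proposition III.2, and argue as in the nonterminal case. It follows that $G'$ generates a tree $T'$ with $\Psi(T')=w$. ∎

**Proof of Theorem IV.3.** *Order 0.* Let $G$ have order 0 and size at most $g$, and suppose that it reaches $(2g)^g$. Take a derivation tree witnessing this, whose nodes are rule applications. Each node has at most $g$ children and directly contributes at most $g$ tokens.

Fix $i$, and let $c(\nu)$ be the number of tokens $\mathsf t_i$ derived from the node $\nu$. From the root, repeatedly move from $\nu$ to a child $\nu'$ maximizing $c$. Then $c(\nu)+1\le2g\,(c(\nu')+1)$, and the last node has $c+1\le2g$. As $c\ge(2g)^g$ at the root, $c$ takes at least $g+1$ values along the branch.

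Two nodes with different values therefore carry the same nonterminal. The context between them contains $\mathsf t_i$ and can be repeated. Inserting copies of a context removes no node, so this can be done for all $i$ together. Hence $G$ is unbounded.

Whether $G$ reaches $(2g)^g$ is decided by a fixed-point computation on token vectors capped at that value.

*Arbitrary order.* The translation enumerates reduced types, whose number is bounded by a tower of height linear in the size of the scheme. It thus runs in primitive recursive time. At most $g$ translations lead to a scheme $G_0$ of order 0, of size at most $g^*$, where $g^*$ is a monotone primitive recursive function of $g$.

By Theorems IV.1 and IV.2, $G$ is unbounded if and only if $G_0$ is. This gives the decision procedure. Let $\tau(g)$ be obtained by applying $x\mapsto2^x$ to $(2g^*)^{g^*}$, $g$ times. If $G$ reaches $\tau(g)$, then $G_0$ reaches $(2g^*)^{g^*}$ by Theorem IV.2, and so both schemes are unbounded. ∎

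## Appendix C. Proofs of Section V (The Upper Bound)

**Proof of Lemma V.1.** Let $E$ have $k$ stars. We build a finite automaton with outputs in $\mathbb N^k$. It has a transition for each letter atom. For the $i$-th star $\Theta^*$ it has a cycle spelling $z_\Theta$ and emitting one token $\mathsf t_i$. These pieces are connected in order, and every state may skip any letter. We eliminate the $\varepsilon$-transitions, which have no output.

The automaton accepts $u$ with output $(m_1,\dots,m_k)$ exactly when $u$ contains the word obtained from $E$ by repeating the $i$-th $z_\Theta$ exactly $m_i$ times.

Now take the usual product of $G$ with this automaton. Every variable and nonterminal gets one copy per state $p$, and

$$(t\,u)_p=t_p\,(u_{p'})_{p'},\qquad a_p=\lambda(z_{p'})_{p'}.\ \sum_{p\xrightarrow{a/w}p'}T_w\otimes z_{p'},$$

where $T_w$ is a tree with $\Psi(T_w)=w$. The term $\mathsf e_p$ is $\mathbf 1$ if $p$ is final, and $\emptyset$ otherwise. Each rule is translated at each state.

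A closed ground term $t$ and its translation $t_p$ perform the same outermost rule applications. By induction on derivations, the token vectors generated by $t_p$ are the outputs of the accepting runs from $p$ on the words generated by $t$.

We obtain in primitive recursive time a counting scheme $G_E$ that reaches $m$ if and only if $E[m]\in{\downarrow}L(G)$. So $G_E$ is unbounded if and only if $L(E)\subseteq{\downarrow}L(G)$. Apply Theorem IV.3. ∎

**Proof of Proposition V.2.** Fix $u\in L(G)$. We maintain a pattern $E$ and a factorization of $u$ with one factor per atom. The factor of a letter atom is that letter, and the factor of $\Theta^*$ is a word over $\Theta$. Initially $E=\Sigma^*$.

Let $m=\tau'(g+|E|)$. If the factor of every star $\Theta^*$ contains $z_\Theta^m$, then $E[m]\sqsubseteq u$. In that case $u\in L(E)\subseteq{\downarrow}L(G)$ by Lemma V.1, and we stop.

Otherwise, take a star $\Theta^*$ whose factor does not contain $z_\Theta^m=b_1b_2\cdots$. Greedy matching writes that factor as

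$$u_0\,b_1\,u_1\cdots b_h\,u_h,\qquad h<m|\Theta|,\qquad u_i\in(\Theta\setminus\{b_{i+1}\})^*.$$

We *split* the star, replacing it by $(\Theta\setminus\{b_1\})^*\,b_1\cdots b_h\,(\Theta\setminus\{b_{h+1}\})^*$ and omitting stars over the empty set. The new length is at most $|E|+2g\,\tau'(g+|E|)$. So there is a constant $c$ such that, for every $x\ge g$, a split turns a length at most $x$ into a length at most $F_c(x)$.

*Claim.* Start from a length at most $x$, with $x\ge g$, and split only stars over at most $j$ letters. Then there are finitely many splits, and the length stays at most $F_{c+2j}(x)$.

The case $j=0$ is trivial. For $j\ge1$, no star over exactly $j$ letters is created, so at most $x$ such stars are split. These splits separate at most $x+1$ phases, to which the induction hypothesis applies. With $e=c+2j-2$, the length is thus at most

$$F_e^{2x+1}(x)\le F_{e+1}^2(x)\le F_{e+2}(x).$$

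Taking $j=s$ and $x=g$ covers $u$ by a pattern of the required length. Languages of patterns are downward closed, so the subwords of $u$ are covered too. ∎

**Proof of Theorem V.3.** Let $\ell$ be the bound of Proposition V.2. Enumerate the patterns of length at most $\ell$, and keep those whose language is contained in ${\downarrow}L(G)$, using Lemma V.1. Their union is ${\downarrow}L(G)$, and it is readily turned into an automaton. The time is a fixed primitive recursive function of $\ell$, hence at most $F_{c+2s}(g)$ for a larger constant $c$.

For two schemes, ${\downarrow}L(G_1)\subseteq{\downarrow}L(G_2)$ holds if and only if every pattern kept for $G_1$ passes the test of Lemma V.1 for $G_2$. Since $s\le g$, the time is at most $F_\omega(c'+2g)$, where $c'$ is a constant and $g$ is the total input size. ∎

## Appendix D. Proofs of Section VI (The Lower Bound)

**Proof of Lemma VI.1.** Let $Y$ be a set of $n+1$ names of the last state. No instruction introduces a name, so every state of the execution contains all of $Y$.

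We show by induction that the sets $X_\ell\cap Y$ are pairwise disjoint, and that their sizes are the values of the exact counters. This holds initially. Cases:

- $\mathsf{move}(i,j)$. Its $n+1$ picks must cover $Y$, so they pick each element of $Y$ exactly once. The last pick transfers one name from $X_i$ to $X_j$, and the other names keep their index.
- $\mathsf{clear}(i)$. By disjointness, a name of $X_i\cap Y$ would be lost. So $X_i\cap Y$ is empty.

Conversely, take $Y=\{a^ib^{n-i}\mid0\le i\le n\}$ and maintain the same invariant. For $\mathsf{move}(i,j)$, exactness provides a name in $X_i\cap Y$. Pick it last, after the other $n$ names of $Y$. For $\mathsf{clear}(i)$, exactness ensures that no name of $Y$ is lost. ∎

**Proof of Lemma VI.2.** Item 1 is an induction on $n$. For items 2 and 3, we allow names of any length.

Item 2 holds for $R_0$. If it holds for $R_n$, then the rule for $\mathsf{Move}_{ij}$ adds one pick from $X_i$ and stores it at index $j$. This is item 3. The rule for $\mathsf{Succ}$ takes the union of the cases $i=j$, which is item 2 for $R_{n+1}$.

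For item 4, note that $X^\circ c=\bigcup_{u\in X}u\cdot c\,u$. Let $\kappa$ be constant with value $Z$. Then the continuation that $\mathsf{Move}_{\ell\ell}\,R_n\,X^\circ X^\circ X^\circ\,\kappa$ passes to $R_n$ is constant with value $XZ$. By induction on $n$, it follows that $R_n\,X^\circ X^\circ X^\circ\,\kappa=X^nZ$. In the rule for $\mathsf{Audit}$, the continuation is constant with value $XZ$. ∎

**Proof of Lemma VI.3.** A *configuration* is a nonterminal $\mathsf{Call}_j$, $\mathsf{Loop}_j$, or $\mathsf{Ret}_j$ applied to a pair $I_N,R_N$ and to frames, each made of some $R_{N'}$ and an $N'$-state.

By Lemma VI.2, the rule body of a configuration other than $\mathsf{Ret}_d$ denotes a union of sets $u\cdot C$, with $u$ a word and $C$ a configuration. The rules thus form a right-linear system on configurations. Its least solution is the union over the finite paths that lead to $\mathsf{Ret}_d$.

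The frames $\vec f_j$ do not change between $\mathsf{Call}_j$ and the next $\mathsf{Ret}_j$. By induction on $j$, the paths between these two points are exactly those described by $\xrightarrow{u}_j$. Indeed, $\mathsf{Call}_j$ creates a frame holding $R_n$ and the initial $n$-state, where $n$ is its input. Each iteration performs $\mathsf{move}(0,1)$ on that frame, prints $\sharp_j$, and calls level $j-1$ on the current number. The exit prints $\flat_j$ and $n+1$ names of the frame. ∎

**Proof of Proposition VI.4.** By induction on $j$, the case $j=0$ being immediate. Observe that $m$ instructions $\mathsf{move}(0,1)$ form an $n$-exact sequence if and only if $m\le n+1$.

For the first claim, perform $n+1$ iterations, using the induction hypothesis for each call. The result is $F_{j-1}^{n+1}(n)=F_j(n)$. By Lemma VI.1, the audit can be $V_n$.

For the second claim, write $u=\sharp_ju_1\cdots\sharp_ju_m\,\flat_j\,v$. The words $u_i$ and $v$ contain neither $\sharp_j$ nor $\flat_j$. The letter $\flat_j$ occurs once in $u$ and once in $W_j(n)$, so an embedding matches the two occurrences. Hence $V_n\sqsubseteq v$.

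Both $V_n$ and $v$ consist of $n+1$ names of length $n$, so they are equal. The last state therefore has $n+1$ distinct names, and Lemma VI.1 gives $m\le n+1$. On the other hand, $W_j(n)$ has $n+1$ letters $\sharp_j$, so $m\ge n+1$.

Thus $m=n+1$, and the embedding matches the letters $\sharp_j$ in order. In particular $W_{j-1}(n)\sqsubseteq u_1$. By the induction hypothesis, $u_1=W_{j-1}(n)$ and the first call returns $F_{j-1}(n)$. The second call then has the intended input, and the same argument applies to it, and to each later call in turn. Hence $u=W_j(n)$ and $n'=F_j(n)$. ∎

**Proof of Theorem VI.5.** Add the rule $\mathsf{Ret}_d\,I\,R\to\mathsf e$, and call the scheme $G$. It has $O(d)$ rules of size $O(d)$, plus a start rule of size $O(n)$.

By Lemma VI.3 and Proposition VI.4, the word $W=W_d(n)$ is in $L(G)$, and no other word of $L(G)$ contains it. So no other word of ${\downarrow}L(G)$ contains it either.

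An automaton with at most $|W|$ states repeats a state while accepting $W$. Repeating the non-empty factor read in between would give an accepted word that strictly contains $W$. So an automaton for ${\downarrow}L(G)$ has more than $|W|$ states.

Finally, $W_j(n)$ contains $F_j(n)-n$ letters $\sharp_1$ for every $j\ge1$, by induction on $j$. ∎

**Proof of Theorem VI.6.** Membership is Theorem V.3. For hardness, let $\Lambda$ be in ACKERMANN and let $x$ be an input.

*The machine.* Minsky's simulation [10] turns a decider for $\Lambda$, with $x$ built in, into a two-counter machine $\mathcal M$, in primitive recursive time. Started with both counters at zero, $\mathcal M$ has an accepting run if and only if $x\in\Lambda$. Its counter values are bounded by an elementary function of $|x|$ and of the running time of the decider.

Since $F_m(F_m(m))\le F_{m+1}(m+1)$, we can compute in primitive recursive time some $d\ge1$ such that the sum of the counters stays below $F_d(d)$. Take the nested loops for this $d$ and for $n=d$, and add a letter $\natural$.

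*The first scheme.* The scheme $G_1$ has a nonterminal $K_p$ for each state $p$ of $\mathcal M$. It has the rule

$$\mathsf{Ret}_d\,I\,R\to\natural\,(K_{p_0}\,R\,I\,\emptyset\,\emptyset),$$

where $p_0$ is the initial state. A transition from $p$ to $p'$ acting on counter $\ell\in\{1,2\}$ gives a rule with left-hand side $K_p\,R\,\vec P$. Its body is:

- $\mathsf{Move}_{0\ell}\,R\,\vec P\,(K_{p'}\,R)$ for an increment;
- $\mathsf{Move}_{\ell0}\,R\,\vec P\,(K_{p'}\,R)$ for a decrement;
- $K_{p'}\,R\,\vec P$ with $P_\ell$ replaced by $\emptyset$, for a zero test.

An accepting state has the rule $K_p\,R\,\vec P\to\mathsf{Audit}\,R\,(P_0+P_1+P_2)\,\mathsf e$.

As in Lemma VI.3, the words of $G_1$ are the words $u\natural v$ of the following form. We have $d\xrightarrow{u}_dN$, and $v$ lists $N+1$ names of a state reached by executing the instructions of an accepting control path of $\mathcal M$. These instructions are $N$-exact if and only if the path is a run of $\mathcal M$ whose counter sum never exceeds $N+1$.

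*The second scheme.* The scheme $G_2$ has instead the rule

$$\mathsf{Ret}_d\,I\,R\to\natural\,\big(R\,I\,I\,I\,(\lambda\vec Q.\ \mathsf{Audit}\,R\,(Q_0+Q_1+Q_2)\,\mathsf e)\big).$$

By Lemma VI.2, its words are the words $u\natural v$ where $d\xrightarrow{u}_dN$, and $v$ lists $N+1$ names of length $N$, at most $N$ of them distinct. Both schemes have order 6.

*Comparison.* Suppose that $x\notin\Lambda$. Then no accepting control path is $N$-exact, for any $N$. By Lemma VI.1, the last audit of every word of $G_1$ repeats a name. So $L(G_1)\subseteq L(G_2)$.

Suppose that $x\in\Lambda$, and let $N=F_d(d)$. By Proposition VI.4 and Lemma VI.1, $G_1$ generates $W_d(d)\,\natural\,V_N$. Assume that this word embeds in some $u\natural v\in L(G_2)$. The letter $\natural$ is unique, so $W_d(d)\sqsubseteq u$ and $V_N\sqsubseteq v$.

By Proposition VI.4, the number returned along with $u$ is $N$. So $|v|=|V_N|$, and $v=V_N$. This is impossible, as $v$ has at most $N$ distinct names.

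Therefore $x\notin\Lambda$ if and only if ${\downarrow}L(G_1)\subseteq{\downarrow}L(G_2)$. This is in turn equivalent to ${\downarrow}(L(G_1)\cup L(G_2))={\downarrow}L(G_2)$, and the union is generated by a scheme of order 6. Since ACKERMANN is closed under complement, both problems are hard for it. ∎
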